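\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\def\R{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\eps{\varepsilon}

\title{A short existence proof for cross-diffusion systems\\ with non-zero flux on a moving domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bakhta and Ehrlacher on global bounded weak solutions to a one-dimensional cross-diffusion system describing a film that grows by vapor deposition. The entropy variable is approximated by a finite cosine sum, and a small multiple of it is added under the time derivative. This gives an ordinary differential equation. One entropy computation shows that its solutions are global and provides the bounds needed to pass to the limit. The proof uses no time discretization, no smoothing of the fluxes, no Leray--Schauder theorem and no Aubin--Lions lemma. It allows any measurable initial composition and locally square integrable fluxes, and it gives the long-time behaviour for every admissible entropy.
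\end{abstract}

\section*{Introduction}

The purpose of this note is to simplify the existence theory for a model of Physical Vapor Deposition due to Bakhta and Ehrlacher~\cite{BE}. In this process, $n+1$ chemical species condense from a gas onto a hot substrate. The film they form thickens at a rate set by the incoming fluxes, while the species mix inside it.

\medskip

Let $(0,e(t))$ be the region filled by the film at time $t$, and let $u=(u_1,\dots,u_n)$ collect the volume fractions of all species but one. The mixing is described by
\begin{equation}\label{eq:bulk}
\partial_t u-\partial_x\big(A(u)\partial_x u\big)=0,\qquad t>0,\quad 0<x<e(t).
\end{equation}
The matrix $A(u)$ need not be symmetric or positive definite, and there is in general no maximum principle. The solution must nevertheless satisfy $u_i\geq0$ and $\sum_i u_i\leq1$.

\medskip

On a fixed domain with no-flux conditions, this difficulty is resolved by the \emph{boundedness by entropy} method of Burger, Di Francesco, Pietschmann and Schlake~\cite{Burger} and J\"ungel~\cite{Jungel}. One takes as unknown $w=Dh(u)$, where $h$ is a convex entropy density, and the constraints on $u=(Dh)^{-1}(w)$ then hold automatically. Most of the work goes into building approximate solutions. In~\cite{Jungel} they come from a regularized implicit Euler scheme. Braukhoff, Perugia and Stocker~\cite{BPS} use instead an elliptic regularization in space and time, the Leray--Schauder theorem, two successive limits and the div-curl lemma. For stochastic population models, Braukhoff, Huber and J\"ungel~\cite{BHJ} add $\eps L^*Lw$ to $u$ under the time derivative, with $L$ an operator on a Sobolev space of high order. They invert the resulting map by Browder's theorem and then apply an abstract existence theorem for evolution equations.

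\medskip

For the growing film, global existence is the main result of~\cite{BE} (Theorem~2 there). Its proof follows~\cite{Jungel} and involves three approximations: a time step, an $H^1$ regularization and a smoothing of the fluxes. Each time step is solved with the Lax--Milgram and Leray--Schauder theorems, and the limit relies on the discrete Aubin--Lions lemma of~\cite{DJ}. Later work on the model, such as~\cite{CEH,CCCE}, quotes this result, and we know of no other proof.

\medskip

The proof given here uses one sequence of ordinary differential equations. We take $w$ in a finite-dimensional space and add $\eps\,\partial_tw$ to the equation. The entropy then acquires the term $\frac\eps2\|w\|_{L^2}^2$, which rules out blow-up because the dimension is finite. Time stays continuous, so rough fluxes need no treatment. Weak convergence of the mass currents forces each Fourier coefficient of the solution to converge at every time, and Parseval's identity turns this into strong convergence.

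Each of these ingredients has a precedent. The added term is the zeroth-order analogue of the regularization in~\cite{BHJ}, which is the closest construction we know; such terms are classical for doubly nonlinear equations~\cite{DS}. Galerkin schemes in the entropy variable appear in~\cite{Egger,Druet,BPS}, and Egger~\cite{Egger} stresses that they inherit the entropy identity. The treatment of the boundary term by convexity is taken from~\cite{BE}. The compactness argument is the one Hopf~\cite{Hopf} used for the Navier--Stokes equations. Our contribution is to combine them so that the infinite-dimensional approximate problems disappear.

\medskip

Section~\ref{sec:entropy} lists the assumptions on $A$. Section~\ref{sec:moving} presents the model and the results, which are proved in Section~\ref{sec:proofs}. The two textbook theorems that we quote are stated in the Appendix.

\section{Entropy structure of the diffusion matrix}\label{sec:entropy}

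\subsection{Assumptions}

Let
\[
\cD:=\Big\{u\in(0,\infty)^n:\ \sum_{i=1}^n u_i<1\Big\},
\]
and let $A\in\cC^0(\overline\cD;\R^{n\times n})$. We assume that there is an entropy density $h:\overline\cD\to\R$ with the following properties.
\begin{itemize}
\item[(H1)] $h$ is convex and of class $\cC^2$ on $\cD$, and $Dh$ is a bijection from $\cD$ onto $\R^n$.
\item[(H2)] There is $\alpha>0$ such that $z\cdot D^2h(u)A(u)z\geq\alpha|z|^2$ for all $u\in\cD$ and $z\in\R^n$.
\item[(H3)] $h\in\cC^0(\overline\cD)$.
\end{itemize}
In~\cite{BE}, the lower bound in (H2) is written $\alpha\sum_i u_i^{2m_i-2}z_i^2$ with $0<m_i\leq1$. Since $0<u_i<1$, that condition implies ours. We set
\[
\beta:=(Dh)^{-1}:\R^n\to\cD,\qquad a:=\max_{\overline\cD}|A|,\qquad M:=\max_{\overline\cD}|h|,
\]
where $|A|$ is the operator norm.

\begin{lem}\label{lem:beta}
One has $D^2h\geq(\alpha/a)I$ on $\cD$. The map $\beta$ is Lipschitz and of class $\cC^1$, and $D\beta$ is symmetric and positive definite.
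\end{lem}

\subsection{Example}

The guiding example of~\cite{BE} is the exchange model
\[
\partial_tu_i=\partial_x\sum_{0\leq j\leq n,\ j\neq i}K_{ij}\,(u_j\partial_xu_i-u_i\partial_xu_j),\qquad u_0:=1-\sum_{i=1}^nu_i,
\]
with $K_{ij}=K_{ji}>0$. It satisfies (H1)--(H3) with $h(u)=\sum_{i=0}^nu_i\log u_i$, see~\cite[Lemma~1]{BE}. This particular form plays no role below.

\section{Case of non-zero fluxes on a moving domain}\label{sec:moving}

\subsection{Presentation of the model}

The data are an initial thickness $e_0>0$, an initial composition $u^0$ on $(0,e_0)$, and non-negative fluxes $\phi_0(t),\dots,\phi_n(t)$. Put
\[
e(t):=e_0+\int_0^t\sum_{i=0}^n\phi_i(s)\,ds,\qquad \varphi:=(\phi_1,\dots,\phi_n).
\]
Equation~\eqref{eq:bulk} is completed by $u(0,\cdot)=u^0$ and by
\[
A(u)\partial_xu=0\ \text{ at }x=0,\qquad A(u)\partial_xu+e'u=\varphi\ \text{ at }x=e(t).
\]
The composition of the incoming matter is $f:=\varphi/e'$, with $f:=0$ when $e'=0$. Thus $f(t)\in\overline\cD$ and $\varphi=e'f$.

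\subsubsection{Rescaled version and weak formulation}

Let $v(t,y):=u(t,e(t)y)$ and $v^0(y):=u^0(e_0y)$ for $0<y<1$. After multiplication by $e$, the rescaled system of~\cite{BE} takes the conservative form
\begin{equation}\label{eq:rescaled}
\left\{
\begin{array}{l}
\partial_t(ev)=\partial_yJ(v),\qquad\text{where }J(v):=\dfrac1e\,A(v)\partial_yv+e'y\,v,\\[2mm]
J(v)|_{y=0}=0,\qquad J(v)|_{y=1}=\varphi,\qquad v(0,\cdot)=v^0.
\end{array}
\right.
\end{equation}

We write $L^2$ and $H^1$ for the spaces of $\R^n$-valued functions on $(0,1)$, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2$. As in~\cite{BE}, a \emph{global weak solution} of~\eqref{eq:rescaled} is a function $v$ with values in $\overline\cD$ almost everywhere such that
\begin{equation}\label{eq:reg}
v\in L^2_{\rm loc}(\R_+;H^1)\cap\cC^0(\R_+;L^2),\qquad \partial_tv\in L^2_{\rm loc}(\R_+;(H^1)'),\qquad v(0)=v^0,
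\end{equation}
and, for all $T>0$ and $\psi\in L^2((0,T);H^1)$,
\begin{equation}\label{eq:weak}
\int_0^T\Big[\langle\partial_tv,\psi\rangle+\frac1{e^2}\big(A(v)\partial_yv,\partial_y\psi\big)+\frac{e'}e\big(v,\psi+y\partial_y\psi\big)\Big]dt=\int_0^T\frac1e\,\varphi\cdot\psi(t,1)\,dt.
\end{equation}
The entropy of a measurable function $g:(0,1)\to\overline\cD$ is $\cE(g):=\int_0^1h(g)\,dy$.

\subsection{Theoretical results}

\subsubsection{Global existence of weak solutions}

\begin{theorem}\label{th:main}
Let $A\in\cC^0(\overline\cD;\R^{n\times n})$ satisfy {\rm(H1)--(H3)}. Let $e_0>0$, let $v^0:(0,1)\to\overline\cD$ be measurable, and let $\phi_0,\dots,\phi_n\in L^2_{\rm loc}(\R_+)$ be non-negative. Then~\eqref{eq:rescaled} has a global weak solution $v$. This solution satisfies, for every $t\geq0$,
\begin{equation}\label{eq:entropy}
e(t)\,\cE(v(t))+\alpha\int_0^t\frac{\|\partial_yv\|^2}{e}\,ds\leq e_0\,\cE(v^0)+\int_0^te'h(f)\,ds.
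\end{equation}
\end{theorem}

This contains Theorem~2 of~\cite{BE}, where in addition the fluxes are locally bounded, $v^0$ takes its values in $\cD$, and the initial entropy variable is bounded.

\subsubsection{Long-time behaviour for fluxes in fixed proportions}

For $\overline f\in\cD$, let $\overline h(u):=h(u)-h(\overline f)-Dh(\overline f)\cdot(u-\overline f)$ be the relative entropy density.

\begin{prop}\label{prop:long}
Suppose moreover that $\varphi=e'\overline f$ for some fixed $\overline f\in\cD$. Then the solution given by Theorem~\ref{th:main} satisfies, for every $t\geq0$,
\[
\frac{\alpha}{2a}\,\|v(t)-\overline f\|^2\leq\int_0^1\overline h(v(t))\,dy\leq\frac{e_0}{e(t)}\int_0^1\overline h(v^0)\,dy.
\]
\end{prop}

When the fluxes are positive constants, $e$ grows linearly. The relative entropy is then $O(t^{-1})$ and the distance to $\overline f$ is $O(t^{-1/2})$. These are the rates of~\cite[Proposition~1]{BE}, obtained there for the logarithmic entropy and the $L^1$ distance.

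\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:beta}}

Let $z$ be a unit eigenvector of the symmetric matrix $D^2h(u)$, with eigenvalue $\lambda\geq0$. By (H2), $\alpha\leq\lambda\,z\cdot A(u)z\leq\lambda a$, which is the first claim. By the inverse function theorem, $\beta$ is of class $\cC^1$ and $D\beta=(D^2h\circ\beta)^{-1}$. This matrix is symmetric, with eigenvalues in $(0,a/\alpha]$. \qed

\subsection{Proof of Theorem~\ref{th:main}}

For $N\geq1$, let $E_N$ be the space of sums $\sum_{k=0}^Nc_k\cos(k\pi y)$ with $c_k\in\R^n$, and let $P_N$ be the orthogonal projection of $L^2$ onto $E_N$. Every $g\in H^1$ satisfies $\int_0^1g'\sin(k\pi y)\,dy=-k\pi\int_0^1g\cos(k\pi y)\,dy$. Parseval's identity for the sine and cosine bases therefore gives
\begin{equation}\label{eq:parseval}
P_Kg\to g\ \text{ in }H^1\text{ as }K\to\infty,\qquad \|g\|^2\leq\|P_Kg\|^2+K^{-2}\|g'\|^2.
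\end{equation}

\subsubsection{Step 1: Approximate finite-dimensional problem}

Fix $b\in\cD$. For $0<\delta<1$, the function $(1-\delta)v^0+\delta b$ takes its values in a compact subset of $\cD$, so it equals $\beta(g_\delta)$ for some bounded $g_\delta$. Since $\beta$ is Lipschitz, $\beta(P_Ng_\delta)\to\beta(g_\delta)$ in $L^2$ as $N\to\infty$. As $\delta$ is arbitrary, we can choose $w_N^0\in E_N$ such that $\beta(w_N^0)\to v^0$ in $L^2$. We then set
\[
\eps_N:=\frac1{N(1+\|w_N^0\|^2)}.
\]

We look for $w_N(t)\in E_N$ with $w_N(0)=w_N^0$ such that $v_N:=\beta(w_N)$ satisfies
\begin{equation}\label{eq:galerkin}
\frac d{dt}\big(ev_N+\eps_Nw_N,\psi\big)=\varphi\cdot\psi(1)-\big(J(v_N),\partial_y\psi\big)\qquad\text{for all }\psi\in E_N.
\end{equation}
Written out, this is
\begin{equation}\label{eq:ode}
\big([eD\beta(w_N)+\eps_NI]\,\partial_tw_N,\psi\big)=\varphi\cdot\psi(1)-\frac1e\big(A(v_N)\partial_yv_N,\partial_y\psi\big)-e'\big(v_N,\psi+y\partial_y\psi\big).
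\end{equation}
The left-hand side is a bilinear form in $(\partial_tw_N,\psi)$. It depends continuously on $(t,w_N)$ and is coercive with constant $\eps_N$. The right-hand side is measurable in $t$, continuous in $w_N$, and bounded by $C(1+e'(t))\|\psi\|$ when $w_N$ ranges over a bounded subset of $E_N$. Hence~\eqref{eq:ode} can be solved for $\partial_tw_N$, and Carath\'eodory's theorem (Theorem~\ref{th:cara}) gives a locally absolutely continuous solution on an interval $[0,T_N)$. This solution is unbounded if $T_N<\infty$.

\subsubsection{Step 2: Uniform bounds}

We take $\psi=w_N(t)$ in~\eqref{eq:ode} and omit the index $N$ for a moment. The functions $v$ and $w$ are $\cC^1$ in $y$, and $w=Dh(v)$. The chain rule and (H2) give
\begin{gather*}
D\beta(w)\partial_tw\cdot w=\partial_th(v),\qquad A(v)\partial_yv\cdot\partial_yw\geq\alpha|\partial_yv|^2,\\
v\cdot(w+y\partial_yw)=h(v)+\partial_y\big[y\,(v\cdot w-h(v))\big].
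\end{gather*}
Since $\varphi=e'f$, it follows that for almost every $t$
\[
\frac d{dt}\Big(e\,\cE(v)+\frac\eps2\|w\|^2\Big)+\frac\alpha e\|\partial_yv\|^2\leq e'\,\big[h(v)+Dh(v)\cdot(f-v)\big]_{y=1}\leq e'h(f).
\]
The last inequality holds because $e'\geq0$ and $h$ is convex on $\overline\cD$. We integrate in time and use $\eps_N\|w_N^0\|^2\leq1/N$:
\begin{equation}\label{eq:entropyN}
e(t)\cE(v_N(t))+\frac{\eps_N}2\|w_N(t)\|^2+\alpha\int_0^t\frac{\|\partial_yv_N\|^2}e\,ds\leq e_0\cE(v_N(0))+\frac1{2N}+\int_0^te'h(f)\,ds.
\end{equation}
As $|h|\leq M$, this implies
\begin{equation}\label{eq:bound}
\frac{\eps_N}2\|w_N(t)\|^2+\frac\alpha{e(t)}\int_0^t\|\partial_yv_N\|^2\,ds\leq2Me(t)+1.
\end{equation}
So $w_N$ is bounded on bounded time intervals, and $T_N=\infty$. Moreover, $\eps_Nw_N(t)\to0$ in $L^2$ for each $t\geq0$, and $\partial_yv_N$ is bounded in $L^2(Q_T)$ for each $T$, where $Q_T:=(0,T)\times(0,1)$. Since $|v_N|\leq1$, $|A|\leq a$ and $e\geq e_0$, the currents $J(v_N)$ are also bounded in $L^2(Q_T)$.

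\subsubsection{Step 3: The limit $N\to\infty$}

\emph{Weak convergence at every time.} We pass to a diagonal subsequence along which $J(v_N)$ converges weakly to some $J_*$ in $L^2(Q_T)$ for every $T$. Fix $t\geq0$ and $\psi\in E_K$, and integrate~\eqref{eq:galerkin} over $(0,t)$ for $N\geq K$. Every term other than $e(t)(v_N(t),\psi)$ converges as $N\to\infty$, so this one converges too. Since $K$ is arbitrary and $\|v_N(t)\|\leq1$, the sequence $v_N(t)$ has a weak limit $v(t)$ in $L^2$, and
\begin{equation}\label{eq:integral}
e(t)\,(v(t),\psi)=e_0\,(v^0,\psi)+\int_0^t\big[\varphi\cdot\psi(1)-(J_*,\partial_y\psi)\big]\,ds.
\end{equation}
By~\eqref{eq:parseval}, this identity extends to all $\psi\in H^1$. The function $v(t)$ takes its values in $\overline\cD$, because this constraint defines a closed convex subset of $L^2$.

\medskip

\emph{Strong convergence.} For fixed $K$, the projections $P_Kv_N(t)$ are bounded and converge in $E_K$ for every $t$. By~\eqref{eq:parseval} and dominated convergence,
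\[
\limsup_{N,N'\to\infty}\int_0^T\|v_N-v_{N'}\|^2\,dt\leq\frac4{K^2}\,\sup_N\int_0^T\|\partial_yv_N\|^2\,dt.
\]
Letting $K\to\infty$, we see that $(v_N)$ is a Cauchy sequence in $L^2(Q_T)$. Hence $v_N\to v$ strongly and $\partial_yv_N\rightharpoonup\partial_yv$ weakly in $L^2(Q_T)$. In particular $v\in L^2_{\rm loc}(\R_+;H^1)$. Since $A$ is continuous and bounded, dominated convergence gives $A(v_N)^T\xi\to A(v)^T\xi$ in $L^2(Q_T)$ for each $\xi\in L^2(Q_T)$, and likewise $e'yv_N\to e'yv$. Therefore $J_*=J(v)$.

\medskip

\emph{The equation.} Define $G\in L^2_{\rm loc}(\R_+;(H^1)')$ by $\langle G,\psi\rangle:=\varphi\cdot\psi(1)-(J(v),\partial_y\psi)$. Identity~\eqref{eq:integral} says that $e(t)v(t)=e_0v^0+\int_0^tG\,ds$. Thus $v$ is locally absolutely continuous with values in $(H^1)'$, $v(0)=v^0$, and
\[
\partial_tv=\frac{G-e'v}e\in L^2_{\rm loc}(\R_+;(H^1)').
\]
This equality is~\eqref{eq:weak}. Theorem~\ref{th:LM} gives $v\in\cC^0(\R_+;L^2)$, which completes~\eqref{eq:reg}.

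Finally, $\cE$ is convex and continuous for the $L^2$ norm, hence weakly lower semicontinuous. We discard the term in $\eps_N$ from~\eqref{eq:entropyN} and take the lower limit to obtain~\eqref{eq:entropy}. \qed

\subsection{Proof of Proposition~\ref{prop:long}}

Inequality~\eqref{eq:entropy}, and identity~\eqref{eq:integral} with constant $\psi$, give
\[
e(t)\big(\cE(v(t))-h(\overline f)\big)\leq e_0\big(\cE(v^0)-h(\overline f)\big),\qquad
e(t)\int_0^1(v(t)-\overline f)\,dy=e_0\int_0^1(v^0-\overline f)\,dy.
\]
Take the scalar product of the second relation with $Dh(\overline f)$ and subtract it from the first. This is the upper bound. By Lemma~\ref{lem:beta} and Taylor's formula, $\overline h(u)\geq\frac\alpha{2a}|u-\overline f|^2$ on $\cD$, and by continuity on $\overline\cD$. This is the lower bound. \qed

\section{Conclusion}

The existence theorem of~\cite{BE} follows from an ordinary differential equation, one entropy estimate and one weakly convergent subsequence. The same estimate gives the long-time behaviour for every entropy satisfying (H1)--(H3). The argument does not address uniqueness, which remains a hypothesis in the flux optimization result of~\cite{BE}.

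\section{Appendix}

\subsection{Carath\'eodory's existence theorem}

\begin{theorem}[{\cite[Section~I.5]{Hale}}]\label{th:cara}
Let $E$ be a finite-dimensional normed space, and let $F:\R_+\times E\to E$ be measurable in its first variable and continuous in its second. Suppose that for each $R>0$ there is $m_R\in L^1(0,R)$ such that $\|F(t,w)\|\leq m_R(t)$ whenever $t\leq R$ and $\|w\|\leq R$. Then, for each $w^0\in E$, there are $T^*\in(0,\infty]$ and a locally absolutely continuous $w:[0,T^*)\to E$ such that $w(0)=w^0$, $w'=F(t,w)$ almost everywhere, and $w$ is unbounded if $T^*<\infty$.
\end{theorem}

\subsection{Continuity in time}

\begin{theorem}[{\cite[Chapter~1]{LM}}]\label{th:LM}
If $v\in L^2((0,T);H^1)$ and $\partial_tv\in L^2((0,T);(H^1)')$, then the representative of $v$ that is continuous with values in $(H^1)'$ belongs to $\cC^0([0,T];L^2)$.
\end{theorem}

\begin{thebibliography}{99}

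\bibitem{BE}
A.~Bakhta and V.~Ehrlacher.
Cross-diffusion systems with non-zero flux and moving boundary conditions.
\emph{ESAIM Math. Model. Numer. Anal.}, 52(4):1385--1415, 2018.
Statements are numbered as in arXiv:1611.07698.

\bibitem{BHJ}
M.~Braukhoff, F.~Huber and A.~J\"ungel.
Global martingale solutions for stochastic Shigesada--Kawasaki--Teramoto population models.
arXiv:2202.12602, 2022.

\bibitem{BPS}
M.~Braukhoff, I.~Perugia and P.~Stocker.
An entropy structure preserving space-time formulation for cross-diffusion systems: analysis and Galerkin discretization.
arXiv:2006.13069, 2020.

\bibitem{Burger}
M.~Burger, M.~Di Francesco, J.-F.~Pietschmann and B.~Schlake.
Nonlinear cross-diffusion with size exclusion.
\emph{SIAM J. Math. Anal.}, 42(6):2842--2871, 2010.

\bibitem{CCCE}
C.~Canc\`es, J.~Cauvin-Vila, C.~Chainais-Hillairet and V.~Ehrlacher.
Cross-diffusion systems coupled via a moving interface.
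arXiv:2407.15457, 2024.

\bibitem{CEH}
J.~Cauvin-Vila, V.~Ehrlacher and A.~Hayat.
Boundary stabilization of one-dimensional cross-diffusion systems in a moving domain: linearized system.
arXiv:2307.06830, 2023.

\bibitem{DS}
E.~DiBenedetto and R.~E. Showalter.
Implicit degenerate evolution equations and applications.
\emph{SIAM J. Math. Anal.}, 12(5):731--751, 1981.

\bibitem{DJ}
M.~Dreher and A.~J\"ungel.
Compact families of piecewise constant functions in $L^p(0,T;B)$.
\emph{Nonlinear Anal.}, 75(6):3072--3077, 2012.

\bibitem{Druet}
P.-E. Druet.
A theory of generalised solutions for ideal gas mixtures with Maxwell--Stefan diffusion.
arXiv:2004.09781, 2020.

\bibitem{Egger}
H.~Egger.
Structure preserving approximation of dissipative evolution problems.
arXiv:1804.08648, 2018.

\bibitem{Hale}
J.~K. Hale.
\emph{Ordinary Differential Equations}, second edition.
Krieger, 1980.

\bibitem{Hopf}
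E.~Hopf.
\"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen.
\emph{Math. Nachr.}, 4:213--231, 1951.

\bibitem{Jungel}
A.~J\"ungel.
The boundedness-by-entropy method for cross-diffusion systems.
\emph{Nonlinearity}, 28(6):1963--2001, 2015.

\bibitem{LM}
J.-L. Lions and E.~Magenes.
\emph{Non-Homogeneous Boundary Value Problems and Applications}, volume~I.
Springer, 1972.

\end{thebibliography}
\end{document}
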